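\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Aset}{\mathbb A}
\newcommand{\A}{\boldsymbol{\mathsf A}}
\newcommand{\UU}{\boldsymbol{\mathsf U}}
\newcommand{\CA}{\boldsymbol{\mathsf{CA}}}
\newcommand{\CU}{\boldsymbol{\mathsf{CU}}}
\newcommand{\B}{\widetilde B}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\fr}{\mathbf{fr}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
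\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sup}{\mathcal S}
\newcommand{\GG}{\mathbf G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\vpi}{\varpi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Oz}{Oz}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PIdeg}{PIdeg}

\begin{document}

\title[Quantum symmetries of root of unity quantum cluster algebras]
{Frobenius and ozone quantum symmetries\\ of root of unity quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

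\begin{abstract}
For roots of unity of odd order, Wu and Yakimov classified the automorphisms of a quantum cluster algebra that fix its Frobenius center or its full center. We extend the classification from automorphisms to Hopf algebra coactions, and from odd order to every order. We prove that a coaction that fixes one of these centers comes from one explicit grading by a finite abelian group. This holds for semisimple Hopf algebras over any field, for involutory Hopf algebras of any dimension in characteristic zero, and for compact quantum groups. It fails for Taft algebras. Over $\Cset$, a semisimple Hopf algebra that acts inner faithfully and only preserves one of the two centers is shown to be an abelian extension. As applications, we determine these symmetries at all roots of unity for the quantized function algebras of all simply connected simple groups, including $F_4$ and $E_8$, and for all quantum unipotent cells.
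\end{abstract}
\maketitle

\section{Introduction}

\subsection{Frobenius and ozone quantum symmetries}
Let $R$ be an algebra over a field $\KK$ and $C$ a subalgebra. We write $\End(R/C)$ and $\Aut(R/C)$ for the endomorphisms and automorphisms of $R$ that are the identity on $C$. For a quantum algebra at a root of unity there are two natural choices of $C$. One is the Frobenius center. The other is the full center, which gives the \emph{ozone group} $\Oz(R)=\Aut(R/Z(R))$ of Chan, Gaddis, Won and Zhang \cite{CGWZ1,CGWZ2}. Wu and Yakimov \cite{WY} computed both groups for quantum cluster algebras at roots of unity of odd order.

A noncommutative algebra may also have quantum symmetries. A \emph{coaction} of a Hopf algebra $\HH$ on $R$ is a right comodule algebra structure $\rho\colon R\to R\otimes\HH$. It \emph{fixes} $C$ if $\rho(c)=c\otimes1$ for all $c\in C$. An action of a finite dimensional Hopf algebra $H$ is the same as a coaction of $H^*$.

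Over an algebraically closed field of characteristic zero, Etingof and Walton \cite{EW} proved that semisimple Hopf actions on commutative domains factor through groups. Cuadra, Etingof and Walton \cite{CEW} proved the same for division algebras of degree prime to $(\dim H)!$. Without such an assumption the conclusion fails, even for actions that fix the center: every finite group grades some central division algebra over its center, see \cite[Sect.~2]{CE}.

We address three problems for root of unity quantum cluster algebras:
\begin{enumerate}
\item classifying the coactions that fix the Frobenius center or the full center;
\item removing the arithmetic restrictions of \cite{WY} on the root of unity;
\item describing the semisimple Hopf algebras whose action preserves one of these centers without fixing it.
\end{enumerate}

\begin{definition}\label{d:adm}
A Hopf algebra $\HH$ over $\KK$ with antipode $S$ is \emph{admissible} if one of the following holds:
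\begin{enumerate}
\item[(H1)] $\HH$ is finite dimensional and semisimple;
\item[(H2)] $\KK$ has characteristic zero and $S^2=\id$;
\item[(H3)] $\KK=\Cset$ and $\HH$ is the Hopf algebra of matrix coefficients of a compact quantum group.
\end{enumerate}
\end{definition}

In case (H3) we do not ask coactions to respect any $*$-structure.

\subsection{Quantum cluster algebras}
Let $\ep^{1/2}\in\KK$ be a root of unity of arbitrary order $\ell$. Fix a root of unity quantum seed $(M,\B)$ with cluster variables $x_1,\dots,x_N$, bilinear form $\Omega$, exchange matrix columns $b^k$ and skew-symmetrizing integers $d_k$. Let $\Theta$ be a connected collection of seeds containing $(M,\B)$, and $\inv$ a set of frozen indices. These data define the partial quantum and upper quantum cluster algebras
\[
\A_\ep(\inv,\Theta)\subseteq\UU_\ep(\inv,\Theta).
\]
Both contain the Frobenius center $\CA_\ep(\inv,\Theta)$, generated by $\ell$-th powers of cluster variables; see Sect.~\ref{s:prelim}. In this subsection $R$ is either of the two algebras.

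Let $\ex(\Theta)$ be the set of directions of the mutations that join two seeds of $\Theta$. The algebra $R$ is graded by
\[
\Ga:=\Zset^N\Big/\sum_{k\in\ex(\Theta)}\Zset b^k,\qquad \deg x_i=e_i.
\]
For a subalgebra $C\subseteq R$, let $\Ga_C$ be the quotient of $\Ga$ by the degrees of all nonzero homogeneous components of elements of $C$. Set
\[
\Rad:=\{f\in\Zset^N\mid \ep^{\Omega(f,g)}=1\text{ for all }g\in\Zset^N\}.
\]

\begin{thmintro}\label{thmA}
Let $C\subseteq R$ be any subalgebra that contains a positive power of each of $x_1,\dots,x_N$. Then $\Ga_C$ is finite and the following hold.
\begin{enumerate}
\item[(i)] $\End(R/C)=\Aut(R/C)=\Hom(\Ga_C,\KK^\times)$.
\item[(ii)] For an admissible Hopf algebra $\HH$, the coactions on $R$ that fix $C$ are exactly the maps given on homogeneous elements by
\[
r\mapsto r\otimes\ga(\deg r),
\]
where $\ga$ is a homomorphism from $\Ga_C$ to the group $\GG(\HH)$ of group-like elements.
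\item[(iii)] For $C=\CA_\ep(\inv,\Theta)$ we have $\Ga_C=\Ga/\ell\Ga$. For $C=Z(R)$, the group $\Ga_C$ is the quotient of $\Ga$ by the image of $\Rad$. In both cases, a finite dimensional cosemisimple Hopf algebra that acts inner faithfully on $R$ and fixes $C$ is the group algebra of a subgroup of $\Aut(R/C)$.
\end{enumerate}
\end{thmintro}

Suppose that $\ell$ is odd and that $\Theta$ is a nerve, meaning that $\ex(\Theta)$ contains all exchangeable indices. Then part (i), for the two centers in (iii), is the main theorem of \cite{WY} (Theorem A there). Indeed, $\Hom(\Ga/\ell\Ga,\KK^\times)$ is the kernel of $\B^\top$ modulo $\ell$. Remark~\ref{r:CU} discusses the upper Frobenius center, which also appears in that theorem.

The main new statement is (ii). The proof in \cite{WY} starts from the fact that the equation $a^\ell=x_i^\ell$ forces $a\in\KK x_i$ in a quantum torus $\TT$. For a coaction this equation lives in $\TT\otimes\HH$, where every conjugate of $x_i\otimes1$ solves it. We show instead that admissible coactions preserve certain discrete valuations (Theorem~\ref{t:val}). The same method gives a result for every order in the skew field of a root of unity quantum torus (Theorem~\ref{t:bir}). A hypothesis on $\HH$ is necessary whenever $\ell>1$ and there is a frozen variable (Example~\ref{e:Taft}).

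When $\ell$ is odd and prime to all $d_k$, which is condition (Coprime) of \cite{NTY,WY}, the ozone group is generated by conjugations by frozen variables \cite[Theorem C]{WY}. In general exchangeable variables contribute as well. Put
\[
n_k:=\ord(\ep^{d_k})\ \text{ for }k\in\ex(\Theta),\qquad n_k:=1\ \text{ for the other }k\in[1,N].
\]

\begin{thmintro}\label{thmB}
The elements $x_k^{n_k}$ are normal in $R$, and the conjugations by them generate $\Oz(R)$. Moreover,
\[
\Oz(R)\cong\Big(\bigoplus_{k=1}^N n_k\Zset e_k\Big)\Big/\Rad,
\qquad
|\Oz(R)|=\frac{(\PIdeg R)^2}{n_1\cdots n_N}.
\]
\end{thmintro}

Our third theorem allows the center to move.

\begin{thmintro}\label{thmC}
Let $\KK$ be algebraically closed of characteristic zero, and let $C$ be a central subalgebra as in Theorem~\ref{thmA}. Suppose that a semisimple Hopf algebra $H$ acts inner faithfully on $R$ and that $H\cdot C\subseteq C$. Then there is an exact sequence of Hopf algebras
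\[
\KK\to\KK\Pi_0\to H\to\KK\Pi\to\KK,
\]
where $\Pi_0$ is a subgroup of the abelian group $\Aut(R/C)$ and $\Pi$ is a finite subgroup of $\Aut(C)$. If $\Aut(R/C)$ is cyclic, then $H$ is a group algebra.
\end{thmintro}

The last conclusion can fail when $\Aut(R/C)$ has two generators (Example~\ref{e:twist}).

\subsection{Applications}
Let $\g$ be a symmetrizable Kac--Moody algebra of rank $r$, with simple roots $\al_i$, fundamental weights $\vpi_i$ and Weyl group $W$. Normalize the invariant form so that the numbers $(\al_i,\al_i)/2$ are the symmetrizing integers, and set
\[
\ep_i:=\ep^{(\al_i,\al_i)/2},\qquad m_i:=\ord(\ep_i),\qquad \ell_i:=\ord(\ep_i^2).
\]
The field $\KK$ and the order $\ell$ remain arbitrary.

\begin{thmintro}\label{thmD}
Let $G$ be a simply connected simple algebraic group of any type, and $R=\OO_\ep(G)$. Let $C$ be the subalgebra generated by the powers $\Delta_{u\vpi_i,v\vpi_i}^{\ell_i}$ of the generalized quantum minors, or the De Concini--Lyubashenko Frobenius center when it is defined. Then
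\[
\End(R/C)=\Aut(R/C)\cong\prod_{i=1}^r(\Zset/\ell_i)^2,
\]
\[
\Oz(R)\cong\prod_{i=1}^r\big(\Zset/m_i\times\Zset/\gcd(2,m_i)\big).
\]
Theorem~\ref{thmA}(ii) holds for $C$ and for $Z(R)$.
\end{thmintro}

These two groups were found in \cite[Theorem D]{WY} over $\Cset$, for $G$ not of type $F_4$ or $E_8$, and for $\ell$ odd and prime to the symmetrizing integers.

Now let $w=s_{i_1}\cdots s_{i_N}\in W$ be a reduced expression. Put $w_{\le k}:=s_{i_1}\cdots s_{i_k}$ and $\Sup(w):=\{i_1,\dots,i_N\}$. The quantum unipotent cell $A_\ep(\n_+(w))$ is graded by the root lattice. For a weight $\la$, let $\chi_\la$ be the automorphism that acts in degree $\beta$ by $\ep^{(\la,\beta)}$.

\begin{thmintro}\label{thmE}
Let $R=A_\ep(\n_+(w))$. Let $C$ be the subalgebra generated by the powers $D_{\vpi_{i_k},w_{\le k}\vpi_{i_k}}^{\ell_{i_k}}$ of the unipotent quantum minors, or the De Concini--Kac--Procesi Frobenius center when it is defined. Then
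\[
\End(R/C)=\Aut(R/C)\cong\prod_{i\in\Sup(w)}\Zset/\ell_i,
\]
\[
\Oz(R)=\big\langle\, \chi_{(1+w)\vpi_i},\ \chi_{\ell_i\al_i}\ \big|\ i\in\Sup(w)\,\big\rangle .
\]
Theorem~\ref{thmA}(ii) holds for $C$ and for $Z(R)$.
\end{thmintro}

For $\ell$ odd and prime to the symmetrizing integers, these two groups appear in \cite[Theorem E]{WY}. G\'omez and Venegas \cite{GV} computed the ozone group in type $B_2$ for the longest element $w_0$, including even orders. We recover their answer in Example~\ref{e:B2}.

\subsection{Notation and terminology}
We write $[1,N]=\{1,\dots,N\}$, and $e_1,\dots,e_N$ for the standard basis of $\Zset^N$. A vector $b\in\Zset^N$ is written $[b]_+-[b]_-$, where $[b]_\pm\in\Nset^N$ have disjoint supports. Conjugation $r\mapsto uru^{-1}$ is denoted by $\eta_u$. We use the notation $\rho(a)=\sum a_{(0)}\otimes a_{(1)}$, and call a subspace \emph{costable} if it is a subcomodule. Products and intersections of costable subspaces are costable. An action of a finite dimensional Hopf algebra $H$ is \emph{inner faithful} if it does not factor through a proper Hopf quotient. Equivalently, the coefficients of the associated coaction generate $H^*$ as an algebra.

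\section{Preliminaries on cluster algebras}\label{s:prelim}

\subsection{Root of unity quantum cluster algebras}
We use the framework of \cite{NTY,HLY}, over a field as in \cite[Sect.~2]{WY}. Fix a decomposition $[1,N]=\ex\sqcup\fr$. A (labeled) \emph{seed} $\Sigma=(M,\B)$ has two ingredients. The first is a basis $\{M(f)\mid f\in\Zset^N\}$ of a quantum torus $\TT$, with
\[
M(f)M(g)=\ep^{\Omega(f,g)/2}M(f+g)
\]
for an alternating form $\Omega$ with values in $\Zset/\ell$. The second is an integer $N\times\ex$ matrix $\B=(b_{ij})$ whose principal part is skew-symmetrized by positive integers $d_k$ such that
\begin{equation}\label{compat}
\Omega(b^k,f)=d_kf_k \pmod \ell,\qquad k\in\ex,\ f\in\Zset^N .
\end{equation}
The cluster variables are $x_i:=M(e_i)$. The algebra $\TT$ is a domain, and its units are the nonzero scalar multiples of the monomials $M(f)$. Its center is spanned by the $M(f)$ with $f\in\Rad$. Let $\FF$ be its skew field of fractions. Objects attached to seeds $\Sigma'$, $\Sigma''$ carry the same primes.

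The mutation $\Sigma'=\mu_k\Sigma$ in a direction $k\in\ex$ has $x'_i=x_i$ for $i\ne k$ and
\begin{equation}\label{exch}
x'_k=M([b^k]_+-e_k)+M([b^k]_--e_k).
\end{equation}
In characteristic $2$ we assume that $\B$ has no zero column, so that $x'_k\neq0$. The new matrix has $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and $b'_{ij}=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_-$ otherwise. Mutation is an involution. Let $E_k$ be the automorphism of $\Zset^N$ that sends $e_k$ to $[b^k]_+-e_k$ and fixes the other $e_i$. The formula for $b'_{ij}$ gives $E_kb'^j=b^j+[b_{kj}]_-b^k$ for $j\ne k$, and $E_kb'^k=-b^k$. Thus
\begin{equation}\label{columns}
E_kb'^j\in b^j+\Zset b^k\qquad\text{for all }j\in\ex .
\end{equation}

Let $\Theta\ni\Sigma$ be a set of seeds, any two of which are joined by mutations within $\Theta$, and let $\inv\subseteq\fr$. The algebra $\A_\ep(\inv,\Theta)$ is generated by the cluster variables of the seeds in $\Theta$ and by $x_i^{-1}$, $i\in\inv$. The $\ell$-th powers of these elements generate the central subalgebra $\CA_\ep(\inv,\Theta)$. Let $\TT'_\ge$ be generated by $x'_1,\dots,x'_N$ and by $(x'_i)^{-1}$, $i\in\ex\sqcup\inv$. Then
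\[
\UU_\ep(\inv,\Theta):=\bigcap_{\Sigma'\in\Theta}\TT'_\ge .
\]
The Laurent phenomenon \cite[Theorem 3.10]{NTY} gives $\A_\ep(\inv,\Theta)\subseteq\UU_\ep(\inv,\Theta)$.

\subsection{The grading}
Grade $\TT$ by $\Ga$, placing $M(f)$ in the class of $f$. The next lemma is a version of the standard construction of gradings on cluster algebras \cite{GSV,Gr}; compare \cite[Sect.~3.1]{WY}.

\begin{lemma}\label{l:graded}
The cluster variables of the seeds in $\Theta$ are homogeneous. The algebras $\A_\ep(\inv,\Theta)$ and $\UU_\ep(\inv,\Theta)$ are graded subalgebras of $\TT$.
\end{lemma}

\begin{proof}
We show by induction along paths in $\Theta$ that each $\Sigma'\in\Theta$ has a homomorphism $\ga'\colon\Zset^N\to\Ga$ with two properties: $x'_i$ is homogeneous of degree $\ga'(e_i)$, and $\ga'(b'^j)=0$ for $j\in\ex(\Theta)$. Let $\Sigma''=\mu_k\Sigma'\in\Theta$. By \eqref{exch}, $x''_kx'_k$ is homogeneous of degree $\ga'([b'^k]_+)$. Since $x''_k$ lies in the graded domain $\TT$ and $x'_k$ is homogeneous, $x''_k$ is homogeneous. By \eqref{columns}, $\ga'':=\ga'E'_k$ has both properties.

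It follows that $\A_\ep(\inv,\Theta)$ is graded. An element $u\in\TT$ lies in $\TT'_\ge$ if and only if $M'(f)u$ is a polynomial in $x'_1,\dots,x'_N$ for some $f\in\Nset^N$ supported on $\ex\sqcup\inv$. These polynomials form a graded subalgebra of $\TT$, and $M'(f)$ is homogeneous. So the condition passes to the homogeneous components of $u$.
\end{proof}

\begin{definition}
A \emph{graded sandwiched algebra} is a $\Ga$-graded subalgebra $R\subseteq\TT$ with
$\A_\ep(\varnothing,\Theta)\subseteq R\subseteq\UU_\ep(\fr,\Theta)$.
\end{definition}

We prove Theorems \ref{thmA}--\ref{thmC} for all graded sandwiched algebras. In Theorem~\ref{thmA}(iii), $\inv$ is then any set with $\CA_\ep(\inv,\Theta)\subseteq R$. By Lemma~\ref{l:graded}, this includes the algebras of the introduction.

\section{Coactions on division algebras and quantum tori}

Throughout this section $\HH$ is an admissible Hopf algebra over $\KK$.

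\subsection{Radicals of local comodule algebras}
In case (H1) the next lemma follows from work of Skryabin \cite{Sk1,Sk2}, and the proof below is his freeness argument. In case (H2) it follows from the trace argument of Linchenko \cite{Li} and Gordienko \cite{Go}, which we adapt to (H3) by using a quantum trace.

\begin{lemma}\label{l:rad}
Let $F\supseteq\KK$ be a field. Let $A$ be a finite dimensional $F$-algebra with Jacobson radical $J$ such that $A/J$ is a division ring. Then $J$ is costable for every $F$-linear coaction $\rho\colon A\to A\otimes_\KK\HH$.
\end{lemma}

\begin{proof}
We regard $\rho$ as a coaction of $\HH_F:=F\otimes_\KK\HH$ and take tensor products over $F$.

\emph{Case} (H1). Make $Y:=(A/J)\otimes\HH_F$ a right $A$-module through $\rho$, and a comodule through $\delta:=\id\otimes\Delta$. Then $\delta(ya)=\delta(y)\rho(a)$. Choose $y_1,\dots,y_s\in Y$ lifting a basis of $Y/YJ$ over $A/J$. They generate $Y$. Let $I$ be the two-sided ideal generated by the coefficients of all relations $\sum y_ia_i=0$. Then $I\subseteq J$, and $Y/YI$ is free of rank $s$ over $A/I$.

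The identity $y\otimes1=\sum\delta(y_{(0)})(1\otimes Sy_{(1)})$ shows that the $\delta(y_i)$ generate $Y\otimes\HH_F$ over $A\otimes\HH_F$. By a dimension count, their images form a basis of $(Y/YI)\otimes\HH_F$ over $(A/I)\otimes\HH_F$. Applying $\delta$ to a relation $\sum y_ia_i=0$ therefore gives $\rho(a_i)\in I\otimes\HH_F$. So $I$ is costable.

Since $\HH$ is semisimple, the trivial right $\HH_F$-module is a direct summand of $\HH_F$. Hence $A/J$ is a direct summand of the $A$-module $Y$, and so of $Y/YI$. It is thus projective, and therefore free, over the local ring $A/I$. This forces $J=I$.

\emph{Cases} (H2) \emph{and} (H3). There is a character $\varphi$ of $\HH$ that acts on every comodule diagonalizably with positive real eigenvalues and satisfies
\[
S^2(h)=\sum\varphi(h_{(1)})\,h_{(2)}\,\varphi(Sh_{(3)}).
\]
In case (H2) it is the counit. In case (H3) it is a Woronowicz character \cite[Sect.~1.7]{NT}. Then $g:=(\id\otimes\varphi)\rho$ is an $F$-algebra automorphism of $A$, and $\Tr_F g\ne0$. Let $L_a$ be left multiplication by $a$, and set $\tau(a):=\Tr_F(gL_a)$.

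Choose an $F$-basis $(a_j)$ of $A$, write $\rho(a_j)=\sum_ia_i\otimes u_{ij}$, and identify operators with matrices. The matrix $u=(u_{ij})$ has inverse $S(u)$. Multiplicativity of $\rho$ says that
\[
\sum L_{a_{(0)}}\otimes a_{(1)}=uL_aS(u).
\]
We have $S^2(u)=gug^{-1}$, so $S^2(u)gS(u)=g$. Applying $S^{-1}$ to the $(k,j)$ entry gives $\sum_{i,l}g_{li}u_{ij}S(u_{kl})=g_{kj}$. Consequently
\begin{equation}\label{colinear}
\sum\tau(a_{(0)})a_{(1)}=\Tr\big(guL_aS(u)\big)=\tau(a)1 .
\end{equation}
Let $I:=\{a\in A\mid\tau(aA)=0\}$. This is a right ideal, and it is proper because $\tau(1)\neq0$. For $a\in J$ the operator $gL_a$ maps each $J^m$ into $J^{m+1}$, so $\tau(a)=0$. Thus $J\subseteq I$, and $I=J$ because $A$ is local. For $a\in I$ and $b\in A$, \eqref{colinear} gives
\[
\sum\tau(a_{(0)}b)a_{(1)}=\sum\tau(a_{(0)}b_{(0)})a_{(1)}b_{(1)}S(b_{(2)})=\sum\tau(ab_{(0)})S(b_{(1)})=0 .
\]
So $I$ is costable.
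\end{proof}

\subsection{Stability of valuations}
The next proof uses the idealizer of the radical. This device is familiar from the Grauert--Remmert normality criterion and from the theory of hereditary orders \cite[Sect.~39]{Re}.

\begin{theorem}\label{t:val}
Let $\DD$ be a division algebra over $\KK$ with a surjective valuation $v\colon\DD^\times\to\Zset$ that is trivial on $\KK^\times$. Let $V$ be the valuation ring and $\mm$ its maximal ideal. Let $Z\supseteq\KK$ be a central subfield on which $v$ is nontrivial, and assume that $V$ is a finitely generated module over $V\cap Z$. Then all $\mm^j$, $j\in\Zset$, are costable for every coaction of $\HH$ on $\DD$ that fixes $Z$.
\end{theorem}

\begin{proof}
Let $t$ be a uniformizer of the discrete valuation ring $O:=V\cap Z$. Put
\[
\Lambda:=\rho^{-1}(V\otimes\HH),\qquad J:=\Lambda\cap\mm .
\]
By the comodule axioms, $\Lambda$ is the largest costable subspace of $V$. It is an $O$-subalgebra. Since $\DD=V[t^{-1}]$, the map $\rho$ is $Z$-linear and $V$ is finitely generated over $O$, we have $t^cV\subseteq\Lambda$ for some $c\geq1$.

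The algebra $\Lambda/t\Lambda$ is finite dimensional over $F:=O/tO$ and inherits an $F$-linear coaction. Its ideal $J/t\Lambda$ is nilpotent, because $J^m\subseteq t^{c+1}V\subseteq t\Lambda$ for large $m$. The quotient $\Lambda/J\subseteq V/\mm$ is a finite dimensional domain, hence a division ring. By Lemma~\ref{l:rad}, $J$ is costable.

Let $\Lambda':=\{a\in\DD\mid aJ\subseteq J\}$. For $a\in\Lambda'$ and $b\in J$,
\[
\rho(a)(b\otimes1)=\sum\rho(ab_{(0)})(1\otimes Sb_{(1)})\in J\otimes\HH .
\]
So $\Lambda'$ is costable. Multiplying by an element of $J$ of least valuation shows that $\Lambda'\subseteq V$. Therefore $\Lambda'\subseteq\Lambda$.

Suppose that $\Lambda\neq V$. As $t^cV\subseteq\Lambda$, we can choose $a\in V\setminus\Lambda$ with $v(a)$ maximal. Then
\[
aJ\subseteq\mm^{v(a)+1}\subseteq\Lambda\cap\mm=J .
\]
This gives $a\in\Lambda'\subseteq\Lambda$, a contradiction. Hence $V=\Lambda$ and $\mm=J$ are costable. So are the positive powers of $\mm$ and their multiples by negative powers of $t$.
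\end{proof}

\subsection{Quantum tori and their skew fields}
In this subsection $\TT$ is any quantum torus with generators $x_1^{\pm1},\dots,x_N^{\pm1}$ whose commutation scalars are roots of unity, and $\FF$ is its skew field of fractions. Fix $n\ge1$ such that all $x_i^n$ are central, and write $x^f:=x_1^{f_1}\cdots x_N^{f_N}$.

Let $v_i$ be the valuation of $\FF$ that assigns to an element of $\TT$ its lowest exponent of $x_i$. It satisfies the hypotheses of Theorem~\ref{t:val} with $Z:=\KK(x_1^n,\dots,x_N^n)$. To see this, note that the monomials $x^f$, $f\in[0,n-1]^N$, form a $Z$-basis of $\FF$, and that
\[
v_i\Big(\sum_fz_fx^f\Big)=\min_f\big(v_i(z_f)+f_i\big),\qquad z_f\in Z .
\]
This formula is clear for Laurent polynomials $z_f$, and follows in general by clearing denominators. Since $v_i(z_f)\in n\Zset$ and $0\le f_i<n$, these monomials form a basis of $V$ over $V\cap Z$. The same applies with $x_i^{-1}$ in place of $x_i$.

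\begin{theorem}\label{t:torus}
Let $R$ be a subalgebra of $\TT$ containing $x_1,\dots,x_N$. Let $\rho$ be a coaction of $\HH$ on $R$ that fixes $x_1^n,\dots,x_N^n$. Then there is a homomorphism $\ga\colon\Zset^N\to\GG(\HH)$ such that $\rho$ is the restriction of the map $x^f\mapsto x^f\otimes\ga(f)$.
\end{theorem}

\begin{proof}
Both $\TT$ and $\FF$ are localizations of $R$ at central elements fixed by $\rho$. So $\rho$ extends to a coaction on $\FF$ that fixes $Z$, and $\TT$ is costable. Apply Theorem~\ref{t:val} to the valuations attached to $x_i$ and to $x_i^{-1}$, and intersect with $\TT$. This shows that the spans of $\{x^f\mid f_i\ge j\}$ and of $\{x^f\mid f_i\le j\}$ are costable for all $i$ and $j$. Each line $\KK x^f$ is an intersection of such spans. Hence $\rho(x^f)=x^f\otimes\ga(f)$ with $\ga(f)$ group-like. The map $\ga$ is a homomorphism because $\rho$ is multiplicative.
\end{proof}

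The next result is not needed later. It shows that part of the rigidity depends only on the skew field.

\begin{theorem}\label{t:bir}
Assume that $\HH$ is also cosemisimple. Let $R$ be any Ore domain over $\KK$ with skew field of fractions $\FF$. Then every coaction of $\HH$ on $R$ that fixes $Z(R)$ is a grading by a finite abelian subgroup of $\GG(\HH)$, isomorphic to a subquotient of $(\Zset/n)^N$.
\end{theorem}

\begin{proof}
By Posner's theorem, $\FF$ is the localization of $R$ at its nonzero central elements. So the coaction extends to $\FF$ and fixes $Z(\FF)$. It suffices to treat a coaction on $\FF$ that fixes all $x_i^n$.

Let $v\colon\FF^\times\to\Zset^N$ be the valuation given on $\TT$ by the lexicographically least exponent. Let $V_0$ be its ring and $\pp$ its maximal ideal, so that $V_0/\pp=\KK$. We claim that $V_0$ and $\pp$ are costable. By Theorem~\ref{t:val}, the coaction descends to the residue ring of $v_1$, which is the skew field generated by $x_2,\dots,x_N$. Both $V_0$ and $\pp$ are preimages of the corresponding subspaces of that skew field. The claim follows by induction on $N$.

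Let $Y\subseteq\FF$ be a simple subcomodule. It is finite dimensional over $\KK$, so it has a nonzero element $a$ of least valuation. The space $a\pp=Y\pp$ is costable and does not contain $a$, so $Y\cap a\pp=0$. Thus $Y$ embeds in the one-dimensional space $aV_0/a\pp$. By cosemisimplicity, the coaction is a grading by $\GG(\HH)$.

The nonzero homogeneous elements form a group $U$. If $a\in U$ and $v(a)=0$, then $a$ has trivial degree, because $V_0/\pp$ is the trivial comodule. The $x_i^n$ also have trivial degree. So the support of the grading is a quotient of $v(U)/n\Zset^N$.
\end{proof}

\section{Frobenius and ozone symmetries of sandwiched algebras}

In this section and the next, $R$ is a graded sandwiched algebra.

\subsection{Reconstruction from one seed}
The following lemma plays the role of the reconstruction theorem in \cite[Sect.~3.2]{WY}. It needs information about the initial seed only.

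\begin{lemma}\label{l:oneseed}
Let $\EE$ be a nonzero $\KK$-algebra and $\ga\colon\Zset^N\to\EE^\times$ a group homomorphism. Let $\rho\colon R\to R\otimes\EE$ be an algebra homomorphism with $\rho(x_i)=x_i\otimes\ga(e_i)$ for all $i$. Then $\ga$ factors through $\Ga$, and $\rho(r)=r\otimes\ga(\deg r)$ for homogeneous $r\in R$.
\end{lemma}

\begin{proof}
Suppose that for some $\Sigma'\in\Theta$ there is a homomorphism $\ga'\colon\Zset^N\to\EE^\times$ with $\rho(x'_i)=x'_i\otimes\ga'(e_i)$ for all $i$. Every element of $R$ becomes a polynomial in the $x'_i$ after multiplication by a monomial. Hence $\rho$ is the restriction of the map $\TT'\to\TT'\otimes\EE$ given by $M'(f)\mapsto M'(f)\otimes\ga'(f)$.

Let $\Sigma''=\mu_k\Sigma'\in\Theta$ and $f_\pm:=[b'^k]_\pm-e_k$. By \eqref{exch},
\[
\rho(x''_k)-x''_k\otimes\ga'(f_+)=M'(f_-)\otimes\big(\ga'(f_-)-\ga'(f_+)\big).
\]
The left side lies in $R\otimes\EE$. Assume that $\ga'(b'^k)\ne1$. Then $b'^k\ne0$ and $M'(f_-)\in R\subseteq\TT''$. The variables $x'_i=x''_i$, $i\ne k$, are units of $\TT''$, so $(x'_k)^{-1}\in\TT''$. But \eqref{exch} for the reverse mutation writes $x'_k$ as a sum of two distinct monomials of $\TT''$, and such a sum is not a unit. Therefore $\ga'(b'^k)=1$.

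It follows that $\Sigma''$ satisfies our supposition, with $\ga'':=\ga'E'_k$. By \eqref{columns}, $\ga''(b''^j)=\ga'(b'^j)$ for all $j\in\ex$. Now let $k\in\ex(\Theta)$, and follow a path in $\Theta$ from $\Sigma$ to a seed $\Sigma'$ with $\mu_k\Sigma'\in\Theta$. We obtain $\ga(b^k)=\ga'(b'^k)=1$. The formula for $\rho$ is the first paragraph applied to $\Sigma$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a positive multiple $n$ of $\ell$ such that all $x_i^n$ lie in $C$. These elements are central. Since $n\Ga_C=0$, the group $\Ga_C$ is finite.

For a homomorphism $\ga\colon\Ga\to\EE^\times$, the rule $r\mapsto r\otimes\ga(\deg r)$ defines an algebra homomorphism $R\to R\otimes\EE$, which determines $\ga$. It fixes $C$ exactly when $\ga$ factors through $\Ga_C$. It is an automorphism when $\EE=\KK$, and a coaction when $\EE=\HH$ and $\ga$ takes values in $\GG(\HH)$. We must show that there are no other maps in (i) and (ii).

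(i) Let $\phi\in\End(R/C)$. From $\phi(x_i)^n=x_i^n$ we see that $\phi(x_i)$ is a unit of $\TT$. So it is a scalar multiple of a monomial, and that monomial must be $x_i$. Now apply Lemma~\ref{l:oneseed} with $\EE=\KK$.

(ii) Apply Theorem~\ref{t:torus}, and then Lemma~\ref{l:oneseed} with $\EE=\HH$.

(iii) The algebra $\CA_\ep(\inv,\Theta)$ is generated by $\ell$-th powers of homogeneous elements, among them all $x_i^\ell$. This gives $\Ga_C=\Ga/\ell\Ga$. Next, $Z(R)=R\cap Z(\TT)$ lies in the span of the $M(f)$ with $f\in\Rad$, and contains those with $f\in\Rad\cap\Nset^N$. The latter vectors generate $\Rad$, since $\ell\Zset^N\subseteq\Rad$. This gives $\Ga_{Z(R)}$.

Finally, let $H$ be as in (iii). Then $H^*$ satisfies (H1). By (ii) and inner faithfulness, $H^*$ is the group algebra of a quotient of $\Ga_C$. In both cases $\ell\Ga_C=0$, and $\KK$ contains a primitive $\ell$-th root of unity. So $H$ is the group algebra of the character group of this quotient, which is a subgroup of $\Aut(R/C)$ by (i).
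\end{proof}

\begin{example}\label{e:Taft}
Let $\ell>1$ and $\fr\ne\varnothing$. Then $\Ga$ maps onto $\Zset$, which gives a $\Zset$-grading of $R$. Put $\zeta:=\ep^{1/2}$, and let $g$ act in degree $j$ by $\zeta^j$. Choose a monomial $y\in R$ with $g(y)=\zeta y$, and set
\[
\partial(a):=ya-g(a)y .
\]
Then $\partial(ab)=\partial(a)b+g(a)\partial(b)$ and $g\partial=\zeta\partial g$. The two summands of $\partial$ are $\zeta$-commuting operators. The quantum binomial theorem therefore gives $\partial^\ell(a)=y^\ell a-ay^\ell=0$. So the Taft algebra of dimension $\ell^2$ acts on $R$ and fixes the Frobenius center. The action does not come from the $\Ga$-grading, since $\partial(y)=(1-\zeta)y^2$.
\end{example}

\begin{remark}\label{r:CU}
For $R=\UU_\ep(\inv,\Theta)$, the paper \cite{WY} works with the subalgebra $\CU_\ep(\inv,\Theta)$ of elements that are Laurent polynomials in the $\ell$-th powers of the variables of every seed in $\Theta$. Under (Coprime) it contains all $x_i^\ell$ \cite[Proposition 3.2]{HLY}. Theorem~\ref{thmA} then applies to it, again with $\Ga_C=\Ga/\ell\Ga$.

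Without (Coprime) this subalgebra can be too small. Take $\KK=\Cset$, $\ell>1$ odd, $N=4$, $\ex=\{1,2\}$, $b^1=e_3$, $b^2=e_4$ and $(d_1,d_2)=(\ell,1)$. Let $\Omega(e_4,e_2)=-\Omega(e_2,e_4)=1$, let the other entries of $\Omega$ vanish, and let $\Theta$ consist of all seeds. Here $x_1'=(1+x_3)x_1^{-1}$. For $j\neq0$, the element $(1+x_3)^{\ell j}$ is not a rational function of $x_3^\ell$. So no element of $\CU_\ep$ involves $x_1$, and every rescaling of $x_1$ lies in $\Aut(\UU_\ep/\CU_\ep)$. This group is therefore infinite. Thus the statement about $\CU_\ep$ in \cite[Theorem A(i)]{WY} needs an extra hypothesis, such as (Coprime).
\end{remark}

\subsection{Ozone groups via normal elements}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA}, $\Oz(R)$ consists of the characters of the finite group $\Zset^N/\Rad$ that are trivial on $b^k$ for all $k\in\ex(\Theta)$. The map
\[
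\Zset^N/\Rad\to\Hom(\Zset^N/\Rad,\KK^\times),\qquad f\mapsto\ep^{\Omega(f,\cdot)},
\]
is injective, hence bijective. The character attached to $f$ acts as $\eta_{M(f)}$. By \eqref{compat}, it is trivial on $b^k$ exactly when $n_k$ divides $f_k$. This proves the description of $\Oz(R)$. In particular, conjugation by $x_k^{n_k}$ is an automorphism of $R$, so this element is normal.

The torus $\TT$ is a central localization of $R$ and is free of rank $[\Zset^N:\Rad]$ over its center. So this index equals $(\PIdeg R)^2$, which gives the order of $\Oz(R)$.
\end{proof}

\section{Hopf actions that preserve a center}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The Hopf algebra $\HH:=H^*$ is semisimple by the Larson--Radford theorem \cite{LR}. Since $C$ is a commutative domain, the theorem of Etingof and Walton \cite{EW} shows that $H$ acts on it through a Hopf quotient $\KK\Pi$, where $\Pi\subseteq\Aut(C)$ is a finite group. Dually, the function algebra $\KK^\Pi$ is a Hopf subalgebra of $\HH$. In terms of its primitive idempotents $p_\pi$,
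\[
\rho(c)=\sum_{\pi\in\Pi}\pi(c)\otimes p_\pi,\qquad c\in C.
\]
As $C$ is central, for all $c\in C$ and $r\in R$ we have
\[
0=[\rho(c),\rho(r)]=\sum_{\pi\in\Pi}(\pi(c)\otimes1)\,[1\otimes p_\pi,\rho(r)] .
\]
The $C$-module $R\otimes\HH$ is torsion free. By Dedekind's independence of characters, every commutator on the right vanishes. So the $p_\pi$ commute with the coefficients of $\rho$. These coefficients generate $\HH$, and hence $\KK^\Pi$ is central in $\HH$.

Let $\overline\HH$ be the quotient of $\HH$ by the Hopf ideal generated by the augmentation ideal of $\KK^\Pi$. It is semisimple. Its coaction on $R$ fixes $C$, and the coefficients generate it. By Theorem~\ref{thmA}(ii), $\overline\HH=\KK\overline\Ga$ for a quotient $\overline\Ga$ of $\Ga_C$.

A normal Hopf subalgebra of a finite dimensional Hopf algebra gives an exact sequence whose middle term is a crossed product of the outer ones \cite{Sch}. In our case the sequence is
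\[
\KK\to\KK^\Pi\to\HH\to\KK\overline\Ga\to\KK .
\]
Its dual is the required sequence, with $\Pi_0=\Hom(\overline\Ga,\KK^\times)$.

If $\Aut(R/C)$ is cyclic, then so is $\overline\Ga$. The crossed product $\HH$ is then generated by the central subalgebra $\KK^\Pi$ and one unit. So $\HH$ is commutative and semisimple, and $H$ is a group algebra.
\end{proof}

\begin{example}\label{e:twist}
We use the twisting construction of \cite[Sect.~5]{CE}. Let $\ell\geq3$ be odd. Take $N=2$, $\ex=\varnothing$ and $\Omega(e_1,e_2)=1$, so that $R=\A_\ep(\varnothing,\{\Sigma\})$ is a quantum plane. The group $(\Zset/\ell)^2\rtimes S_2$ acts on the commutative ring $\KK[x_1,x_2]$ by monomial matrices. Twist its group algebra by the bicharacter $\ep^{\Omega/2}$ on the characters of the diagonal subgroup. The result is a semisimple Hopf algebra $H$ that acts faithfully on $R$ and preserves $\KK[x_1^\ell,x_2^\ell]$. The $H$-module $\KK x_1+\KK x_2$ is simple, while all linear automorphisms of $R$ are diagonal. So $H$ is not a group algebra.
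\end{example}

\section{Frobenius and ozone symmetries of quantum groups}\label{s:qg}

\subsection{Specialization and lattices}
Let $\Aset:=\Zset[q^{\pm1/2}]$, and map it to $\KK$ by $q^{1/2}\mapsto\ep^{1/2}$. A quantum seed $(M_q,\B)$ in the sense of \cite{BZ} specializes to a seed $\Sigma=(M,\B)$. From now on $\Theta$ consists of $\Sigma$ and the seeds $\mu_k\Sigma$, $k\in\ex$.

\begin{lemma}\label{l:spec}
Let $R_q$ be the upper quantum cluster algebra of $(M_q,\B)$ over $\Aset$, with no frozen variable inverted. Assume that $R:=R_q\otimes_\Aset\KK$ is a domain.
\begin{enumerate}
\item[(i)] The natural map $R\to\TT$ identifies $R$ with a graded sandwiched algebra.
\item[(ii)] Suppose that there is an injection $\ex\to[1,N]$, $k\mapsto k^+$, with
\begin{equation}\label{triang}
b_{k^+k}=\pm1\quad\text{and}\quad b_{jk}=0\ \text{ for }j>k^+.
\end{equation}
Suppose also that $R$ is graded by a lattice $X$ of rank $|\fr|$, and that the $x_i$ are homogeneous with degrees that generate $X$. Then these degrees define an isomorphism $\Ga\cong X$ that identifies the two gradings.
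\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r\in R$. For a suitable monomial $y$ in the initial variables, $yr$ is a linear combination of the elements $M_q(f)\otimes1$, $f\in\Nset^N$. Their images in $\TT$ are linearly independent. So if $r$ maps to zero, then $yr=0$, and $r=0$. The exchange relations specialize to \eqref{exch}, so $R$ contains the cluster variables of $\Theta$. Clearing denominators in the mutated quantum seed in the same way shows that $R$ lies in the quantum torus of $\mu_k\Sigma$. The proof of Lemma~\ref{l:graded} applies over $\Aset$ and shows that $R_q$ is $\Ga$-graded. Hence so is $R$.

(ii) Order the columns of $\B$ by $k^+$. By \eqref{triang}, the rows $k^+$ form a triangular matrix with diagonal entries $\pm1$. So $\Ga$ is free of rank $|\fr|$. By Lemma~\ref{l:oneseed} with $\EE=\KK[X]$, the $X$-grading is induced by a homomorphism $\Ga\to X$. This is a surjection between lattices of equal rank.
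\end{proof}

For a symmetrizable Kac--Moody algebra, let $P\supseteq Q$ be the weight and root lattices and $h_i$ the simple coroots. Set
\[
P^*:=\{\la\in P\mid \ep^{2(\la,\beta)}=1\text{ for all }\beta\in Q\},\qquad Q^*:=\bigoplus_i\Zset\ell_i\al_i .
\]
These are the lattices that occur in Lusztig's quantum Frobenius homomorphism. A subscript $\Sup(w)$ on $Q$ or $Q^*$ restricts the sum to $i\in\Sup(w)$.

\begin{lemma}\label{l:lattice}
\begin{enumerate}
\item[(i)] The lattices $P^*$ and $Q^*$ are $W$-stable, and $P^*$ contains $Q^*$ and all $\ell_i\vpi_i$. We have $\ep^{2(P,Q^*)}=1$, and $(1-w)P^*\subseteq Q^*_{\Sup(w)}$ for all $w\in W$.
\item[(ii)] For a reduced expression $w=s_{i_1}\cdots s_{i_N}$, the elements $\ell_{i_k}(1-w_{\le k})\vpi_{i_k}$ generate $Q^*_{\Sup(w)}$. The elements $(1-w_{\le k})\vpi_{i_k}$ generate $Q_{\Sup(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lattice $P^*$ is $W$-stable by definition. We have $\ep^{2(\la,\al_i)}=\ep_i^{2\langle\la,h_i\rangle}$. So $\la\in P^*$ if and only if $\ell_i$ divides $\langle\la,h_i\rangle$ for all $i$. The same formula gives $\ep^{2(P,Q^*)}=1$, whence $Q^*\subseteq P^*$. Now $(1-s_i)P^*\subseteq\Zset\ell_i\al_i$, and $1-s_iu=(1-u)+(1-s_i)u$. Induction on the length gives the last inclusion, which in turn implies that $Q^*$ is $W$-stable.

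(ii) The first set lies in $Q^*_{\Sup(w)}$ by (i). Let $k$ be the first position of a letter $i$, and $u:=w_{\le k-1}$. Then $u$ fixes $\vpi_i$, so
\[
\ell_i(1-us_i)\vpi_i=u(\ell_i\al_i)\in\ell_i\al_i+Q^*_{\Sup(u)} .
\]
The first claim follows by induction on $k$. The second is the case $\ep=1$.
\end{proof}

\subsection{The cluster structure on $\OO_\ep(G)$}\label{ss:OG}
Let $\OO_q(G)_\Aset$ be the integral form of the quantized function algebra of $G$ that is dual to the divided power form. Put $\OO_\ep(G):=\OO_q(G)_\Aset\otimes_\Aset\KK$. The two weights of a matrix coefficient grade these algebras by
\[
X:=\{(\mu,\nu)\in P\times P\mid\mu-\nu\in Q\},
\]
so that the minor $\Delta_{\mu,\nu}$ has degree $(\mu,\nu)$. The lattice $X$ carries the symmetric integer-valued form
\begin{equation}\label{form}
\begin{split}
\big\langle(\mu,\nu),(\mu',\nu')\big\rangle&:=(\mu,\mu')-(\nu,\nu')\\
&\phantom{:}=(\mu-\nu,\mu')+(\nu,\mu'-\nu').
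\end{split}
\end{equation}

Let $p$ be the length of $w_0$. Choose a reduced word for $(w_0,w_0)\in W\times W$ in which the $p$ letters of the second factor come first. Let $i_1,\dots,i_{2p}\in[1,r]$ be its letters, and $(u_k,v_k)$ the product of the first $k$ of them. For $k\in[-r,-1]$ set $i_k:=-k$ and $u_k=v_k=1$. We index the seed by $[-r,-1]\sqcup[1,2p]$, and write $k^+$ for the next index after $k$ with the same letter. Put
\[
a_k:=(u_k\vpi_{i_k},\,w_0v_k\vpi_{i_k})\in X .
\]
We use the following known facts.
\begin{enumerate}
\item[(a)] \cite[Sect.~8 and 10]{BZ} The minors $x_k$ of degrees $a_k$ are the variables of a quantum seed, and $x_kx_j=q^{\langle a_k,a_j\rangle}x_jx_k$ for $k\geq j$. An index $k$ is exchangeable when $k>0$ and $k^+$ exists. The exchange matrix satisfies \eqref{triang}, and $d_k=(\al_{i_k},\al_{i_k})$.
\item[(b)] \cite[Theorem A and Sect.~2.3]{OQY} In every type, $\OO_q(G)_\Aset$ is the upper quantum cluster algebra of this seed with no frozen variable inverted. Its specialization to any field is a domain.
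\end{enumerate}
Other conventions rescale the $x_k$ or replace $q$ by $q^{-1}$. Neither change affects the arguments here or in Sect.~\ref{s:unip}.

\subsection{The Frobenius and ozone groups}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By (b) and Lemma~\ref{l:spec}(i), Theorems \ref{thmA} and \ref{thmB} apply to $R=\OO_\ep(G)$. Let
\[
X^*:=\{(\mu,\nu)\in P^*\times P^*\mid\mu-\nu\in Q^*\}.
\]
The map $\iota(\la,\beta):=(\la,w_0\la+\beta)$ identifies $P\oplus Q$ with $X$. By Lemma~\ref{l:lattice}(i), it identifies $P^*\oplus Q^*$ with $X^*$, and all $\ell_i(u\vpi_i,v\vpi_i)$ lie in $X^*$.

We have $a_{-i}=\iota(\vpi_i,0)$ for $i\in[1,r]$, and
\[
a_{-i_k}-a_k=\iota\big(0,w_0(1-v_k)\vpi_{i_k}\big),\qquad k\in[1,p].
\]
By Lemma~\ref{l:lattice}(ii), the $a_k$ generate $X$ and the $\ell_{i_k}a_k$ generate $X^*$. There are $2r$ frozen indices, so $\Ga=X$ by Lemma~\ref{l:spec}(ii).

The algebra $C$ contains all $x_k^{\ell_{i_k}}$ and is spanned by elements with degrees in $X^*$. This is clear for the first choice of $C$. The second choice is defined for $\KK=\Cset$ and $\ell$ odd and prime to the symmetrizing integers, so that $\ell_i=\ell$ and $X^*=\ell X$. It is the image of the quantum Frobenius map, which multiplies degrees by $\ell$ and sends minors to $\ell$-th powers of quantum minors \cite{DCL}, \cite[Sect.~6]{WY}. In both cases
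\[
\Ga_C=X/X^*\cong P/P^*\oplus Q/Q^*\cong\prod_i(\Zset/\ell_i)^2 .
\]
Since $\KK$ contains a primitive $\ell_i$-th root of unity for each $i$, Theorem~\ref{thmA}(i) gives the first formula.

For $a\in X$, let $\chi_a$ be the character $\ep^{\langle a,\cdot\rangle}$ of $X$, viewed as an automorphism of $R$. By (a), $\eta_{x_k}$ multiplies $x_j$ by $\ep^{\langle a_k,a_j\rangle}$ for $j\le k$, and by its inverse for $j>k$. We compute the generators in Theorem~\ref{thmB}.

By \eqref{form} and Lemma~\ref{l:lattice}(i), $\chi_a^2=1$ for $a\in X^*$. So conjugation by $x_k^{\ell_{i_k}}$ is $\chi_{\ell_{i_k}a_k}$ for every $k$. Note that $n_k=\ell_{i_k}$ for exchangeable $k$.

If $k<0$, then $\langle a_k,a_j\rangle=0$ for $j\le k$, so $\eta_{x_k}=\chi_{-a_k}$. Now let $k$ be the last position of a letter $i$. For all $j\ge k$ we have $a_k=(u_j\vpi_i,w_0v_j\vpi_i)$, and hence $\langle a_k,a_j\rangle=0$. So $\eta_{x_k}=\chi_{a_k}$, where $a_k=\iota(w_0\vpi_i,0)$. Altogether,
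\[
\Oz(R)=\{\chi_a\mid a\in\iota(P\oplus Q^*)\}.
\]
Finally,
\[
\langle\iota(\la,\beta),\iota(\mu,\al)\rangle=-(w_0\beta,\mu)-(w_0\la+\beta,\al).
\]
As $(\la,\beta)$ runs over $P\times Q^*$, so does $(w_0\la+\beta,w_0\beta)$. Therefore $\Oz(R)$ is the direct product of two groups. The first consists of the characters $\ep^{(\la,\cdot)}$ of $Q$ with $\la\in P$, and is isomorphic to $\prod_i\langle\ep_i\rangle$. The second consists of the characters $\ep^{(\beta,\cdot)}$ of $P$ with $\beta\in Q^*$, and is isomorphic to $\prod_i\langle\ep_i^{\ell_i}\rangle$. The orders of $\ep_i$ and $\ep_i^{\ell_i}$ are $m_i$ and $\gcd(2,m_i)$.
\end{proof}

\begin{remark}
For a maximal torus $T$ of $G$, the lattice $X$ is the character lattice of $(T\times T)/Z(G)$. In the setting of \cite[Theorem D]{WY}, the Frobenius automorphism group is the $\ell$-torsion of this quotient torus. When $\ell$ is not prime to $|P/Q|$, it is larger than the image of the $\ell$-torsion of $T\times T$, which is used in \cite[Sect.~6]{WY} to realize it.
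\end{remark}

\section{Frobenius and ozone symmetries of quantum unipotent cells}\label{s:unip}

Let $A_q(\n_+(w))_\Aset$ be the dual canonical integral form of the quantum unipotent cell, and $A_\ep(\n_+(w))$ its specialization to $\KK$. Both are graded by $Q_{\Sup(w)}$. The minor
\[
x_k:=D_{\vpi_{i_k},w_{\le k}\vpi_{i_k}}\quad\text{has degree}\quad\delta_k:=(1-w_{\le k})\vpi_{i_k}.
\]
We use the following facts from \cite[Sect.~6 and 7]{GY}, with $k^+$ defined as in Sect.~\ref{ss:OG}.
\begin{enumerate}
\item[(a)] Up to powers of $q^{1/2}$, the $x_k$ are the variables of a quantum seed. An index $k$ is exchangeable when $k^+$ exists. The exchange matrix satisfies \eqref{triang}, and $d_k=(\al_{i_k},\al_{i_k})$.
\item[(b)] For $j\le k$ we have $x_kx_j=q^{((1+w_{\le k})\vpi_{i_k},\delta_j)}x_jx_k$. The frozen variables are $D_{\vpi_i,w\vpi_i}$, $i\in\Sup(w)$, and conjugation by $D_{\vpi_i,w\vpi_i}$ acts in degree $\beta$ by $q^{((1+w)\vpi_i,\beta)}$.
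\item[(c)] The algebra $A_q(\n_+(w))_\Aset$ is the upper quantum cluster algebra of this seed with no frozen variable inverted. It is also an iterated skew polynomial ring over $\Aset$, so its specialization to any field is a domain.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmE}]
By Lemmas \ref{l:spec} and \ref{l:lattice}(ii), $R$ is a graded sandwiched algebra with $\Ga=Q_{\Sup(w)}$. The $\ell_{i_k}\delta_k$ generate $Q^*_{\Sup(w)}$. So for the first choice of $C$ we have
\[
\Ga_C=Q_{\Sup(w)}/Q^*_{\Sup(w)}\cong\prod_{i\in\Sup(w)}\Zset/\ell_i .
\]
The second choice is defined for $\KK=\Cset$ and $\ell$ odd and prime to the symmetrizing integers. It is generated by $\ell$-th powers of root vectors, and contains all $x_k^\ell$ by \cite[Theorem 8.5]{NTY}. So it has the same group $\Ga_C$. Theorem~\ref{thmA} gives the statements about $\End(R/C)$ and about coactions.

Fix $k$, and put $\la:=\ell_{i_k}\vpi_{i_k}\in P^*$ and $\beta:=\ell_{i_k}\delta_k\in Q^*$. By (b), conjugation by $x_k^{\ell_{i_k}}$ multiplies $x_j$ by
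\[
\ep^{(2\la-\beta,\,\delta_j)}\quad\text{if }j\le k,\qquad\qquad
\ep^{-(2\vpi_{i_j}-\delta_j,\,\beta)}\quad\text{if }j>k .
\]
Both scalars equal $\ep^{(\beta,\delta_j)}$, because $\ep^{2(P^*,Q)}=\ep^{2(P,Q^*)}=1$. So this conjugation is $\chi_\beta$. As $k$ varies, these automorphisms generate the same group as the $\chi_{\ell_i\al_i}$, $i\in\Sup(w)$. By (b), the frozen variables give the automorphisms $\chi_{(1+w)\vpi_i}$. Since $n_k=\ell_{i_k}$ for exchangeable $k$, Theorem~\ref{thmB} completes the proof.
\end{proof}

\begin{example}\label{e:B2}
Let $\g$ be finite dimensional with $w_0=-1$, and take $w=w_0$. Then only the $\chi_{\ell_i\al_i}$ contribute. They take values $\pm1$, so the ozone group is trivial when $\ep$ has odd order.

In type $B_2$, with $\al_1$ long, $\chi_{\ell_2\al_2}$ is trivial. The character $\chi_{\ell_1\al_1}$ takes the values $1$ and $\ep^{-2\ell_1}$ on $\al_1$ and $\al_2$. So the ozone group is $\Zset/2$ if $4$ divides $\ord(\ep)$, and is trivial otherwise. This agrees with \cite{GV}.

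In type $E_8$, with $\ep$ of even order, $\chi_{\ell_i\al_i}=(-1)^{(\al_i,\cdot)}$. The Cartan matrix is invertible modulo $2$, so the ozone group is $(\Zset/2)^8$.
\end{example}

\end{document}
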